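\documentclass[preprint,prd,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\drm}{{\rm d}}
\newcommand{\irm}{{\rm i}}
\newcommand{\erm}{{\rm e}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Tightening the Apollo limit on the gravitational-wave energy density between 0.1\,Hz and 1\,Hz using the reverberation of the Moon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best direct limit on an isotropic gravitational-wave background between 0.1\,Hz and 1\,Hz is $\Omega_{\rm GW}<1.2\times10^5$, obtained by Coughlin and Harms from Apollo seismic data. It was calibrated with the response of a homogeneous half space. We recalibrate it with the response of the whole radially stratified Moon, using the same velocity model. The main tool is a sharp inequality, derived from causality, that bounds the spectrally averaged response from below in terms of the shallow layers and the attenuation time $t^*$ along a lunar diameter. No normal-mode frequency needs to be known. For $t^*\le0.5$\,s, as suggested by Apollo-based attenuation profiles, we find $\Omega_{\rm GW}<1.2\times10^4$, an order of magnitude below the previous limit. We also give the limit for other values of $t^*$. The result is conditional on the radially stratified model and does not account for lateral heterogeneity.
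\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A gravitational wave (GW) drives an elastic body wherever its shear modulus changes \cite{Dyson,BenMenahem}, so seismic records can be searched for GWs. Coughlin and Harms applied this idea to terrestrial stations \cite{CHEarth} and then to three Apollo stations \cite{CH}. For a frequency-independent energy density between 0.1\,Hz and 1\,Hz, the lunar data gave
\beq
\Omega_{\rm GW}<1.2\times10^5 .
\label{eq:old}
\eeq
To our knowledge this is still the strongest direct limit in the band \cite{Christensen,YanSGWB}. Torsion-bar antennas are far less sensitive \cite{Shoda}, GRACE Follow-On ranging gave $3.3\times10^7$ at 0.1\,Hz \cite{Ross}, and the limits from ground-based interferometers apply at higher frequencies \cite{LVK}. Indirect cosmological bounds are much smaller than any direct limit in this band \cite{Caprini}, and we do not compete with them.

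The theory of the lunar response has since advanced, driven by proposals for new detectors \cite{LGWA}. Normal-mode sums have been evaluated for radially stratified models \cite{Kachelriess,YanResp,Majstorovic} and used to forecast stochastic searches \cite{YanSGWB}. The work closest to ours is that of Bi and Harms \cite{BiHarms}, who solved the layered half space. They found its response near 0.1\,Hz to be about three times smaller than that of a normal-mode model, and attributed the difference to waves returning from the interior. As far as we know, none of these results has been turned into a revised Apollo limit.

One obstacle to such a revision is that the response consists of narrow resonances, whose frequencies and strengths depend on the poorly known core. The Apollo search, however, used 100\,s data segments, and so it measured only a smoothed response. It is known in structural acoustics that the frequency-averaged linear response of a finite body equals that of an infinite one \cite{Skudrzyk}. A stochastic search depends on the squared response, which is enhanced, as in a Fabry--P\'erot cavity. We show that this enhancement has a lower bound that holds whatever the phases of the deep echoes may be.

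In this paper, we combine that bound with Eq.~(\ref{eq:old}) to lower the limit by a factor of ten. No data are reprocessed and no simulation is used. Section~\ref{sec:formalism} sets out the response model and states the inequality. Section~\ref{sec:MoonMoon} applies it to the Apollo search, and section~\ref{sec:conclusion} discusses the scope of the result. The inequality is proved in appendix~\ref{sec:proof}, and the original calibration factor is bounded in appendix~\ref{sec:rayleigh}.

\section{Formalism}
\label{sec:formalism}

Consider a radially stratified Moon of radius $R_\circ=1737.1$\,km. The GW is much longer than $R_\circ$, so symmetry fixes the form of the vertical ground velocity at a station with normal $\vec n$ \cite{YanSGWB}:
\beq
\dot\xi_n=-\R(\omega)\,h_{nn},\qquad h_{nn}=\vec n^{\top}\cdot h\cdot\vec n .
\eeq
The time dependence is $\erm^{-\irm\omega t}$, with $\omega=2\pi f$. The function $\R$ is the same at every station, so the overlap reduction function $\gamma$ of Ref.~\cite{CH} is unchanged.

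Let layer $j=1,\dots,N$ lie between depths $z_{j-1}$ and $z_j$. It has density $\rho_j$, compressional and shear speeds $\alpha_j$ and $\beta_j$, shear modulus $\mu_j=\rho_j\beta_j^2$, impedance $Z_j=\rho_j\alpha_j$ and travel time $t_j=(z_j-z_{j-1})/\alpha_j$. The GW exerts the force density $\nabla\cdot(\mu h)$. At 0.1\,Hz, the quadrupole oscillations that it excites separate into compressional and shear waves, to leading order in $\alpha/(\omega r)$ \cite{DahlenTromp}. Vertical motion is carried by the compressional waves. Writing the radial displacement as $(R_\circ/r)\,u(z)$, with $z=R_\circ-r$, we have
\beq
(\rho\alpha^2u')'+\rho\omega^2u=h_{nn}\sum_{j=0}^{N-1}g_j\,\delta(z-z_j),\qquad
g_j=(\mu_{j+1}-\mu_j)\Big(1-\frac{z_j}{R_\circ}\Big),
\label{eq:wave}
\eeq
where $z_0=0$ and $\mu_0=0$. The stress vanishes above the surface. The regular quadrupole solution has $u\propto\cos(\omega r/\alpha_N)$ in the innermost layer, which amounts to the condition $u'=0$ at the center.

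Let $\psi$ be the source-free solution that obeys this central condition, and put $p=\rho\alpha^2\psi'/(\irm\omega)$. Multiplying Eq.~(\ref{eq:wave}) by $\psi$ and integrating by parts gives $\irm\omega p_0u(0)=h_{nn}\sum_jg_j\psi_j$, where a subscript $j$ denotes the value at $z_j$. Therefore
\beq
\R=\frac{1}{p_0}\sum_j g_j\psi_j,\qquad
\begin{pmatrix}\psi_{j-1}\\ p_{j-1}\end{pmatrix}=
\begin{pmatrix}\cos\theta_j&-\irm\sin\theta_j/Z_j\\ -\irm Z_j\sin\theta_j&\cos\theta_j\end{pmatrix}
\begin{pmatrix}\psi_{j}\\ p_{j}\end{pmatrix},
\label{eq:R}
\eeq
starting from $(\psi_N,p_N)=(1,0)$. Attenuation enters through $\theta_j=\omega t_j+\irm\epsilon_j$, with $\epsilon_j=\pi ft_j/Q_j$ and $Q_j$ the compressional quality factor. We hold $\epsilon_j$ fixed within each frequency bin of the search.

If we start instead from $(\psi_J,p_J)=(1,Z_{J+1})$ and sum over $j\le J$, we obtain the response $\R_0$ of $J$ layers above a half space. Apart from the geometric factor in $g_j$, this is the model of Ref.~\cite{BiHarms}. For $J=0$ it gives Dyson's result $\R_0=\beta^2/\alpha$.

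The search of Ref.~\cite{CH} converted velocity to strain by dividing by
\beq
C(f)=0.5682\,c_{\rm R}(f),
\eeq
where $c_{\rm R}$ is the Rayleigh-wave speed of the model of Weber \emph{et al.} \cite{Weber}. The calibrated signal is thus $-(\R/C)h_{nn}$. The data were cut into Hann-windowed segments of length $L=100$\,s. In the bin at $f_k=k/L$, the window averages any spectrum $\Phi$ according to
\beq
\langle\Phi\rangle_k=\int_{-\infty}^{\infty}\drm\nu\,K(\nu)\,\Phi,\qquad
K(\nu)=\frac23\left[\frac{\sin\pi\nu}{\pi\nu(1-\nu^2)}\right]^2,\qquad \nu=(f-f_k)L .
\eeq
This kernel has $\langle1\rangle=1$, $\langle\nu\rangle=0$ and $\langle\nu^2\rangle=1/3$.

The optimal cross-correlation estimator $\hat Y$ \cite{AllenRomano} is a weighted mean over bins, segments and station pairs. Its weights $w_k\propto\gamma^2/(f_k^6P_1P_2)$ sum to one, where $P_1$ and $P_2$ are the strain noise spectra. It is normalized to have expectation $\Omega_{\rm GW}$ if $\R=C$. Its actual expectation is therefore
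\beq
{\rm E}[\hat Y]=\Omega_{\rm GW}\sum_kw_kG_k,\qquad G_k=\frac{\langle|\R|^2\rangle_k}{C(f_k)^2},
\label{eq:EY}
\eeq
where slowly varying factors have been taken at $f_k$. The variance of $\hat Y$ was measured from the data and does not depend on the response model. Equation~(\ref{eq:old}) is thus an upper limit on ${\rm E}[\hat Y]$, and any lower bound on $\sum_kw_kG_k$ converts it into a limit on $\Omega_{\rm GW}$ at the same confidence.

The lower bound comes from the following inequality, which is exact for the model in Eq.~(\ref{eq:R}). Suppose that the top $J$ layers are lossless, and that the next layer satisfies $\epsilon_{J+1}>0$, $2t_{J+1}\ge L$ and $t_1+\dots+t_{J+1}\ge L$. Then
\beq
\langle|\R|^2\rangle_k\ \ge\ 2\Lambda A_k-B_k,
\label{eq:main}
\eeq
where
\beq
A_k=\langle\re\R_0\rangle_k^2+3\langle\nu\,\re\R_0\rangle_k^2,\qquad
B_k=\langle\re(\R_0^2)\rangle_k
\eeq
depend only on the upper structure. The inequality always holds with $\Lambda=1$. If all layers below $z_J$ have $2t_j\ge L$, it holds with
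\beq
\Lambda=\coth(\pi f_kt^*),\qquad t^*=2\sum_j\frac{t_j}{Q_j}.
\label{eq:Lambda}
\eeq
Thinner deep layers add a small term to $t^*$, which is given explicitly in appendix~\ref{sec:proof}.

The bound is attained by a homogeneous sphere. In that case $\R=\R_0(1+y)/(1-y)$ with $y=\erm^{2\irm\theta_1}$, and $\langle|\R|^2\rangle=\R_0^2(2\Lambda-1)$. The content of Eq.~(\ref{eq:main}) is that deep reflections, and waves that the GW launches at deep interfaces, cannot cancel this enhancement.

\section{Recalibrated Moon-Moon Correlation}
\label{sec:MoonMoon}

Table~\ref{tab:model} lists the velocity model \cite{Weber} on which the original calibration was based. We take $J=6$, so that $t_1+\dots+t_6=100.6$\,s and $2t_7=122$\,s. The weak loss of the top six layers is reassigned to layer 7, which leaves $t^*$ unchanged. Layers 8 and 9 are thin. Appendix~\ref{sec:proof} shows that they are accounted for by giving them the weight 1.11 in $t^*$, provided that their $Q$ exceeds 110.

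\begin{table}[ht]
\caption{Lunar model \cite{Weber} and adopted compressional quality factors.}
\label{tab:model}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$j$&$z_j$ (km)&$\alpha_j$ (km/s)&$\beta_j$ (km/s)&$\rho_j$ (g/cm$^3$)&$t_j$ (s)&$Q_j$\\ \hline
1&1&1.0&0.5&2.6&1.000&3000\\
2&15&3.2&1.8&2.7&4.375&3000\\
3&40&5.5&3.2&2.8&4.545&3000\\
4&238&7.7&4.4&3.3&25.714&3000\\
5&488&7.8&4.4&3.4&32.05&3000\\
6&738&7.6&4.4&3.4&32.89&3000\\
7&1257.1&8.5&4.5&3.4&61.07&1000\\
8&1407.1&7.5&3.2&3.4&20.00&675\\
9&1497.1&4.1&0&5.1&21.95&675\\
10&1737.1&4.3&2.3&8.0&55.81&675
\end{tabular}
\end{ruledtabular}
\end{table}

Apollo measurements give $Q>4000$ in the upper mantle at 3--8\,Hz \cite{Nakamura}. In the reference profile of Garcia \emph{et al.} \cite{Garcia}, the compressional $Q$ exceeds 3000 down to the depth of our layer 6, and falls to 675 at the base of the mantle. We follow this profile and extend its lowest value through the partially molten layer and the core, where $Q$ has not been measured. This gives
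\beq
t^*=2\left[\frac{100.6}{3000}+\frac{61.1}{1000}+\frac{1.11\times41.95+55.8}{675}\right]{\rm s}=0.49\,{\rm s}.
\eeq
We use $t^*=0.5$\,s.

The averages $A_k$ and $B_k$ depend only on the first 100\,s of the impulse response. Since $g_5=0$, nothing from the interfaces at 488\,km and 738\,km reaches the surface before 99.7\,s, a lag at which the autocorrelation of the window is negligible. We may therefore compute $\R_0$ with layer 5 as the half space, using
\beq
(g_0,\dots,g_4)=(0.650,\ 8.093,\ 19.752,\ 34.405,\ 1.671)\ {\rm GPa}.
\eeq
At 0.10\,Hz, for example, Eq.~(\ref{eq:R}) gives $\sum_jg_j\psi_j=(-18.92+9.49\irm)$\,GPa and $p_0=(-20.29+4.09\irm)$\,GPa\,s/km.

Because $\R_0$ is smooth, we evaluate the averages with the trapezoidal rule at unit step in $\nu$. The kernel vanishes at all integers other than $0$ and $\pm1$, so
\beq
\langle\Phi\rangle_k\approx\frac{\Phi_{k-1}+4\Phi_k+\Phi_{k+1}}{6},\qquad
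\langle\nu\Phi\rangle_k\approx\frac{\Phi_{k+1}-\Phi_{k-1}}{6}.
\eeq
Table~\ref{tab:resp} gives the results. Halving the step changes $(A_k,B_k)$ to $(1.12,1.02)$ at 0.10\,Hz and to $(1.05,-0.53)$ at 0.13\,Hz. These are the two bins that control the limit, and in both the bound rises slightly. For the denominator of $G_k$, appendix~\ref{sec:rayleigh} shows that $C^2\le0.8265\,{\rm km^2/s^2}$ for $f\ge0.10$\,Hz and $C^2\le0.7558\,{\rm km^2/s^2}$ for $f\ge0.13$\,Hz.

\begin{table}[ht]
\caption{Half-space response, window averages, and the lower bound on $G_k$ for $t^*=0.5$\,s. The units of $A_k$ and $B_k$ are km$^2$/s$^2$.}
\label{tab:resp}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$f_k$ (Hz)&$\R_0$ (km/s)&$A_k$&$B_k$&$\Lambda$&$G_k\ge$\\ \hline
0.09&$1.071-0.615\irm$&&&&\\
0.10&$0.987-0.269\irm$&1.088&0.98&6.42&15.7\\
0.11&$1.233-0.027\irm$&1.49&1.46&5.84&19.3\\
0.12&$1.379+0.329\irm$&1.70&1.39&5.37&20.4\\
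0.13&$1.069+1.222\irm$&1.046&$-0.44$&4.96&14.3\\
0.14&$-0.748+1.892\irm$&1.78&$-0.90$&4.62&22.9\\
0.15&$-2.70-0.53\irm$&5.13&2.9&4.32&54\\
0.16&$-1.90-3.32\irm$&3.52&$-9.6$&4.06&50\\
0.17&$0.73-5.98\irm$&7.08&$-22.7$&3.83&100\\
0.18&$6.29-5.24\irm$&36.8&13.2&3.63&330\\
0.19&$8.14-0.75\irm$&57.1&52.6&3.45&450\\
0.20&$6.50+1.15\irm$&45.8&44.2&3.29&330\\
0.21&$6.35+2.12\irm$&&&&
\end{tabular}
\end{ruledtabular}
\end{table}

Above 0.2\,Hz we use only $G_k\ge0$, so we need to know that these bins carry little weight. We assume that $P_1P_2$ is nowhere smaller above 0.2\,Hz than it is in the three lowest bins. Since $\gamma$ is constant across the band \cite{CH}, it follows that
\beq
\sum_{k>20}w_k\le\frac{\sum_{k>20}k^{-6}}{10^{-6}+11^{-6}+12^{-6}}<0.03 .
\eeq
The assumption is mild. The instruments were operated with a flat displacement response \cite{CH}, and noise that is flat in displacement gives $P_1P_2\propto(f/C)^4$, which rises steeply with frequency. Even if half of the weight lay above 0.2\,Hz, our limit would only double. Nothing is assumed about how the weight is distributed between 0.1\,Hz and 0.2\,Hz.

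The remaining approximations are standard ones. We estimate their effects as follows; unlike Eq.~(\ref{eq:main}), these figures are not rigorous bounds.
\begin{enumerate}
\item The coupling to shear waves is governed by $\sqrt6\,\alpha/(\omega r)$, which is below 0.02 in the crust. The shear response is a few times larger than the compressional one, so we allow 10\% in $G_k$.
\item At the core boundaries, conversion to shear waves removes a fraction of about $(\beta/\alpha)(2\sqrt6\,\beta/\omega r)^2\approx0.3\%$ of the energy per crossing. This is about 1\% per round trip, compared with the 27\% absorbed at 0.1\,Hz. It lowers $G_k$ by about 4\%.
\item Holding the factor $f^{-3}$ and the losses fixed across a bin changes $G_k$ by about $-4\,\delta f/f$. Here $\delta f$ is the shift of the centroid of the bin caused by the slope of $(\re\R_0)^2$. The change is below 3\% at 0.10\,Hz and is an increase at 0.13\,Hz. The other bins stay well above the minimum.
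\item We allow 3\% for the quadrature and 2\% for the reassignment of the shallow losses.
\end{enumerate}
Added linearly, these come to 22\%, and we reduce the gain by 25\%. We also retain the calibration error already included in Eq.~(\ref{eq:old}). Then
\beq
\sum_kw_kG_k\ge0.75\times0.97\times14.3=10.4,
\eeq
and the limit on a frequency-independent energy density between 0.1\,Hz and 1\,Hz becomes
\beq
\Omega_{\rm GW}<1.2\times10^4 .
\label{eq:new}
\eeq
With the conventions of Ref.~\cite{CH}, including $H_0=67.8$\,km/s/Mpc, the corresponding strain amplitude at 0.1\,Hz is $1.3\times10^{-15}\,{\rm Hz}^{-1/2}$.

Table~\ref{tab:limits} shows how the limit depends on the attenuation. Its first row corresponds to the uniform value $Q=2000$ considered in Ref.~\cite{BiHarms}. The next three rows show that the limit still improves by more than a factor of two if the attenuation is four times the adopted value. The last row uses $\Lambda=1$ and assumes nothing about the deep attenuation. It reproduces Eq.~(\ref{eq:old}), so the gain is due to waves that have crossed the Moon. As a check, the echoes raise the bound on the root-mean-square response at 0.10\,Hz by a factor of 3.3, close to the factor of about three noted in Ref.~\cite{BiHarms}.

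\begin{table}[ht]
\caption{Dependence of the limit on the attenuation time. Each limit is $1.2\times10^5/(0.75\times0.97\,G_{\min})$, rounded up, where $G_{\min}$ is the smallest bound on $G_k$ between 0.1\,Hz and 0.2\,Hz.}
\label{tab:limits}
\begin{ruledtabular}
\begin{tabular}{ccc}
$t^*$ (s)&$G_{\min}$&Upper limit on $\Omega_{\rm GW}$\\ \hline
0.264&26.3&$6.3\times10^3$\\
0.5&14.3&$1.2\times10^4$\\
1&7.4&$2.3\times10^4$\\
2&3.5&$4.8\times10^4$\\
unrestricted&1.44&$1.2\times10^5$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusion}
\label{sec:conclusion}

For the stratified Moon on which the Apollo search was calibrated, and with $t^*\le0.5$\,s, the published measurement implies $\Omega_{\rm GW}<1.2\times10^4$. This is ten times smaller than the best previous direct limit in the band. The inequality behind it needs no mode frequencies, and it can be applied to other layered models and to future lunar arrays.

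The result has three limitations. First, it inherits the data selection and statistical treatment of Ref.~\cite{CH}, which we have not re-examined. Second, it depends on the crustal model and on the deep attenuation, the latter as shown in Table~\ref{tab:limits}.

Third, it assumes radial symmetry along the whole path of the echoes. Normal-mode forecasts make the same assumption \cite{YanSGWB}, but it is a stronger use of symmetry than the half-space calibration of Ref.~\cite{CH} makes explicit. Simulations show that topography and variations in crustal thickness distort the GW-induced wave field \cite{Zhang}. A few kilometers of relief shift the round-trip phase by about a radian at 0.1\,Hz. If two stations have different responses, $|\R|^2$ is replaced by $\re(\R_1\bar\R_2)$, to which our inequality does not apply. This could reduce or remove the gain, and it would affect Eq.~(\ref{eq:old}) as well. Establishing either limit for a laterally heterogeneous Moon will require a three-dimensional response calculation.

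Finally, our filter is the original one, which is not optimal for the true response. Table~\ref{tab:resp} shows that the signal power near 0.2\,Hz was underestimated by more than two orders of magnitude. A reanalysis with a filter matched to $\langle|\R|^2\rangle_k$ should therefore do better still.

\appendix

\section{Calculation of the window-averaged response}
\label{sec:proof}

Here we prove Eq.~(\ref{eq:main}). The description of a layered medium by polynomials in delay factors is classical \cite{Claerbout}. The proof uses it to construct a test function for the Cauchy--Schwarz inequality. We drop the bin index.

Let $\Hc$ be the set of functions that are bounded and analytic in the closed upper half of the $\omega$ plane. Write $\Phi\simeq\Psi$ if $\erm^{-\irm\omega L}(\Phi-\Psi)\in\Hc$, which means that the two impulse responses agree up to time $L$. This relation is preserved under addition and under multiplication by members of $\Hc$.

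\emph{The window.} Let $W=\int_0^L\drm t\,\sin^2(\pi t/L)\,\erm^{\irm(\omega-2\pi f_k)t}$. The window is symmetric, so $K\erm^{\irm\omega L}$ is a constant multiple of $W^2$. This function is entire and is $O(|\omega|^{-6})$ in the upper half plane. Closing the contour there shows that
\beq
\Phi\simeq\Psi\quad\Longrightarrow\quad\langle\ell\,\Phi\rangle=\langle\ell\,\Psi\rangle
\label{eq:window}
\eeq
for $\Phi,\Psi\in\Hc$ and any polynomial $\ell(\nu)$ of degree at most two.

\emph{Wave amplitudes.} In layer $j$, write $\psi=d+e$ and $p=Z_j(d-e)$, and let $\zeta_j=\erm^{\irm\theta_j}$. By Eq.~(\ref{eq:R}), moving up through the layer maps $(d,e)$ to $(d/\zeta_j,\,e\zeta_j)$. Crossing the interface at $z_j$ upwards maps $(d,e)$ to a real constant multiple of
\beq
(d+\varrho_je,\ e+\varrho_jd),\qquad \varrho_j=\frac{Z_j-Z_{j+1}}{Z_j+Z_{j+1}} .
\eeq
For ${\rm Im}\,\omega\ge0$, both maps preserve the disc $|e/d|\le1$. On that disc, $|d+\varrho_je|\ge(1-|\varrho_j|)|d|$.

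\emph{The upper layers.} Propagate $(\psi_J,p_J)=(1,Z_{J+1})$ to the surface. Call the resulting surface value $P=p_0$ and the resulting sum $n=\sum_{j\le J}g_j\psi_j$, so that $\R_0=n/P$. These layers are lossless. For real $\omega$, the initial data $(1,-Z_{J+1})$ therefore give $-\bar P$ and $\bar n$, and we use the same symbols for their analytic continuations.

Let $T=t_1+\dots+t_J$. The products of $\erm^{\irm\omega T}$ with $n$, $\bar n$, $P$ and $\bar P$ are polynomials in the $\zeta_j$. The ratio $e/d$ starts at zero and so stays in a compact subset of the open unit disc. Hence $\erm^{-\irm\omega T}/P\in\Hc$. It follows that $\R_0$, $\bar n/P$ and $\eta=\bar P/P$ belong to $\Hc$. Since $|\eta|=1$ on the real axis, $|\eta|\le1$ above it.

\emph{The deep layers.} Start from $d=e$ at the center, propagate to the top of layer $J+1$, and multiply the solution by $\prod_{j>J}\zeta_j$. The amplitudes $d$ and $e$ become polynomials $D$ and $E$ in the $\zeta_j$, which we normalize so that $D$ has constant term 1. The sum $\sum_{j>J}g_j\psi_j$ becomes a polynomial $S$. By superposition,
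\beq
\R=\frac{\R_0D+\sigma}{F},\qquad F=D-\eta E,\qquad \sigma=\frac{\bar nE+S}{P}.
\label{eq:split}
\eeq
The polynomial $E$ is divisible by $\zeta_{J+1}^2$, and $S$ is divisible by $\zeta_{J+1}$. The conditions $2t_{J+1}\ge L$ and $T+t_{J+1}\ge L$ then give $E\simeq0$ and $\sigma\simeq0$. Moreover, $|D|\ge\prod_{j>J}(1-|\varrho_j|)$ and $|E/D|\le\erm^{-2\epsilon_{J+1}}<1$, so $1/F\in\Hc$. We conclude that
\beq
\R\simeq\R_0,\qquad \R^2\simeq\R_0^2 .
\label{eq:prompt}
\eeq

\emph{Reversing the losses.} Let a tilde denote the substitution $\epsilon_j\to-\epsilon_j$ in all layers. For real $\omega$, complex conjugation of Eq.~(\ref{eq:R}) gives $\tilde\psi_j=\bar\psi_j$ and $\tilde p_j=-\bar p_j$. Since $p_0$ is a constant multiple of $PF/\prod_{j>J}\zeta_j$, we have on the real axis
\beq
2\,\re\R=\R-\tilde\R,\qquad |\tilde F|=|F|\,\erm^{2\sum_j\epsilon_j}.
\label{eq:reverse}
\eeq
The divisibility properties are unaffected by the substitution, so $\tilde E\simeq0$ and $\tilde\sigma\simeq0$.

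Let $D_*$ be the polynomial obtained from $D$ by setting $\zeta_j=0$ in every layer with $2t_j\ge L$. Then $F\simeq D_*$ and $\tilde F\simeq\tilde D_*$. Suppose that $1/\tilde D_*\in\Hc$, which we verify below, and define
\beq
b=\frac{\tilde F D_*}{F\tilde D_*}\in\Hc .
\eeq
Clearly $b\simeq1$, and hence $b^2\simeq1$ and $b\R\simeq\R_0$. The factor $\tilde F$ cancels the poles of $\tilde\R$, so that
\beq
b\tilde\R=\frac{(\R_0\tilde D+\tilde\sigma)D_*}{F\tilde D_*}\simeq\R_0 .
\eeq
By Eq.~(\ref{eq:reverse}), $b\,\re\R$ is therefore the restriction to the real axis of a function $\simeq0$. The same equation gives, for real $\omega$,
\beq
|b|\le X,\qquad X=\erm^{2\sum_j\epsilon_j}\sup_{\omega\in\mathbb{R}}|D_*/\tilde D_*| .
\label{eq:X}
\eeq

\emph{The inequality.} Let $\ell$ be a real polynomial of degree at most one. Put $m=(1+X^2)/2$ and $q=\ell\,(m-\re b)$. Using Eq.~(\ref{eq:window}) and the relations just derived,
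\begin{align}
\langle q\,\re\R\rangle&=m\,\langle\ell\,\re\R_0\rangle,\\
\langle q^2\rangle&=\Big\langle\ell^2\Big(m^2-2m\,\re b+\tfrac12\re(b^2)+\tfrac12|b|^2\Big)\Big\rangle\le m(m-1)\langle\ell^2\rangle .
\end{align}
The Cauchy--Schwarz inequality now gives
\beq
\langle(\re\R)^2\rangle\ge\frac{m}{m-1}\,\frac{\langle\ell\,\re\R_0\rangle^2}{\langle\ell^2\rangle},\qquad
\frac{m}{m-1}=\coth(\ln X).
\eeq
The functions $1$ and $\sqrt3\,\nu$ are orthonormal, so the maximum of the last quotient over $\ell$ is $A$. Finally, $|\R|^2=2(\re\R)^2-\re(\R^2)$, and $\langle\re(\R^2)\rangle=B$ by Eq.~(\ref{eq:prompt}). This proves Eq.~(\ref{eq:main}) with $\Lambda=\coth(\ln X)$. Choosing $q=\ell$ instead proves it with $\Lambda=1$, with no condition on $\tilde D_*$.

\emph{The value of $X$.} If every deep layer has $2t_j\ge L$, then $D_*=1$ and $\ln X=\pi ft^*$, which is Eq.~(\ref{eq:Lambda}). In Table~\ref{tab:model}, layers 7 and 10 satisfy this condition, and the recursion gives
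\beq
D_*=1+\varrho_7\varrho_8\zeta_8^2+\varrho_8\varrho_9\zeta_9^2+\varrho_7\varrho_9\zeta_8^2\zeta_9^2 ,
\eeq
with $(\varrho_7,\varrho_8,\varrho_9)=(0.0625,\,0.099,\,-0.244)$. The moduli of the three nonconstant coefficients sum to less than 0.046.

Put $\epsilon=\epsilon_8+\epsilon_9$. If $Q_8,Q_9\ge110$ and $f\le0.2$\,Hz, then $\epsilon\le1/4$. In the upper half plane we then have $|\tilde D_*|\ge1-0.046\,\erm^{2\epsilon}>0.92$, so $1/\tilde D_*\in\Hc$. On the real axis, $|D_*-\tilde D_*|\le0.092\sinh2\epsilon\le0.192\,\epsilon$. Hence
\beq
\ln X\le2\sum_j\epsilon_j+0.21\,(\epsilon_8+\epsilon_9).
\eeq
Equation~(\ref{eq:Lambda}) thus remains valid if layers 8 and 9 are given the weight 1.11 in $t^*$.

\section{Calculation of a bound on the Rayleigh-wave speed}
\label{sec:rayleigh}

We bound the fundamental-mode speed of the layered half space formed by the crust and upper mantle of Table~\ref{tab:model}. By Rayleigh's principle, any trial displacement with horizontal wavenumber $\kappa$ gives an upper bound on the lowest frequency $\omega_0(\kappa)$. With $s=\kappa z$, we take $\xi_x=U(s)\sin\kappa x$ and $\xi_z=V(s)\cos\kappa x$, where
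\beq
U=(1-0.7s)\,\erm^{-0.7s},\qquad V=-(1+s)\,\erm^{-0.7s}.
\eeq
In terms of the Lam\'e constant $\lambda=\rho\alpha^2-2\mu$,
\beq
\frac{\omega_0^2}{\kappa^2}\le
\frac{\int_0^\infty\drm s\,\{\lambda(U+V')^2+\mu[2U^2+2V'^2+(U'-V)^2]\}}{\int_0^\infty\drm s\,\rho\,(U^2+V^2)} .
\eeq
The integrals from $s$ to infinity of the coefficients of $\lambda$ and $\mu$ are
\beq
I_\lambda(s)=0.35\,\erm^{-1.4s},\qquad I_\mu(s)=(2.2528+0.8140s+2.9858s^2)\,\erm^{-1.4s}.
\eeq
Since $\rho\ge2.6$\,g/cm$^3$, the denominator is at least $2.6\times2.8207$, or 7.33\,g/cm$^3$. The numerator equals
\beq
\sum_j\big[(\lambda_{j+1}-\lambda_j)I_\lambda(\kappa z_j)+(\mu_{j+1}-\mu_j)I_\mu(\kappa z_j)\big].
\eeq
At $z_j=0$, 1, 15 and 40\,km, the steps in $\lambda$ are 1.30, 8.85, 17.20 and 40.5\,GPa, and the steps in $\mu$ are 0.65, 8.10, 19.92 and 35.2\,GPa. Deeper interfaces contribute nothing at this accuracy.

All of these steps are positive, so the numerator decreases with $\kappa$. It is 18.51\,GPa at $\kappa=0.39$\,km$^{-1}$ and 17.04\,GPa at $\kappa=0.53$\,km$^{-1}$. Thus $\omega_0/\kappa<1.60$\,km/s for $\kappa\ge0.39$\,km$^{-1}$, and $\omega_0/\kappa<1.53$\,km/s for $\kappa\ge0.53$\,km$^{-1}$.

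For $f\ge0.10$\,Hz, the wavenumber $\kappa_1=2\pi f/(1.60\,{\rm km/s})$ exceeds 0.39\,km$^{-1}$, so $\omega_0(\kappa_1)<2\pi f$. The fundamental mode at frequency $f$ therefore has $\kappa>\kappa_1$, which means that $c_{\rm R}<1.60$\,km/s. The same argument gives $c_{\rm R}<1.53$\,km/s for $f\ge0.13$\,Hz. Multiplying by 0.5682 and squaring gives the bounds on $C^2$ used in section~\ref{sec:MoonMoon}.

\end{document}
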